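\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,titlesec}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large\boldmath}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries\boldmath}{\thesubsubsection.}{.5em}{}[.]
\titlespacing{\subsubsection}{0pt}{\topsep}{.5em}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{0pt}{\bfseries}{.}{.5em}%
 {\thmnumber{#2.\hspace{.5em}}\thmname{#1}\thmnote{ (#3)}}
\theoremstyle{numfirst}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\setlist[enumerate]{label=\textup{\textbf{\roman*)}},itemsep=1pt}
\renewcommand{\leq}{\leqslant}
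\renewcommand{\geq}{\geqslant}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\up}{{\uparrow}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\scshape Cubical coherence without termination:\\[4pt]
confluence, cofinality and $\omega$-groupoids}

\bigskip\hrule height 1.5pt\bigskip

\begin{minipage}{14cm}\small
\noindent\textbf{Abstract --}
Malbos, Massacrier and Struth proved that a convergent abstract rewriting system extends to an acyclic cubical $\omega$-groupoid generated by one confluence cube for each local branching. They also proved that the squares involving the step selected by a strategy already suffice. We remove the termination hypothesis, at the unavoidable cost of one square for each finite cyclic sink. The first statement holds for every confluent system, of any cardinality, and generators above dimension two can still be avoided. The second holds, for every strategy, if the cofinality of the system is at most $\aleph_1$. For systems without cycles, it holds only then. More generally, if fillers are required to stay among the reducts of their boundary, the least possible dimension of a system of generators is $n+1$ at cofinality $\aleph_n$, for $1\leq n<\omega$, and is infinite from $\aleph_\omega$ on.

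\medskip
\noindent\textbf{M.S.C. 2020 --} 68Q42, 18N30, 18G20, 03E05.
\end{minipage}

\begin{minipage}{12cm}\small
\renewcommand{\contentsname}{}
\setcounter{tocdepth}{1}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Squier's coherence theorem says that the confluence diagrams of a confluent and terminating rewriting system generate all relations between its rewriting paths~\cite{SOK}. It was extended to all dimensions by Guiraud and Malbos~\cite{GM}, and given a cubical form by Lucas~\cite{Lucas}. For a convergent abstract rewriting system, or $1$-polygraph, $X$, Malbos, Massacrier and Struth obtain two acyclic cubical $\omega$-groupoids. The first is freely generated by one $k$-cube $A_k(f_1,\dots,f_k)$ for each set of $k$ rewriting steps with a common source~\cite[\S5.2]{MMS}. The second is freely generated by $X$ and the squares $A_2(\eta_x,f)$ alone, where $\eta_x$ is the step that a strategy selects at~$x$~\cite[Thm.~5.3.2]{MMS}. Both proofs contract cells onto normal forms. In this article we determine what remains of these theorems when $X$ is only confluent.

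The difficulty lies in the prescribed shape of the generators. Any graph becomes acyclic once a disc is attached for each edge outside a spanning forest, but these discs need not be confluence diagrams of distinct local branchings. Nor can confluence diagrams be chosen freely. Take two parallel steps $a_i,b_i:i\to i+1$ for each $i\in\Nbb$, and close each branching by the square with sides $a_ib_{i+1}$ and $b_ia_{i+1}$. These squares prove the diamond property, yet the resulting complex has fundamental group~$\Zbb$.

Coherence in dimension two is known under several weakenings of termination. Alleaume and Malbos treat quasi-terminating and certain decreasing string rewriting systems, adding cells for loops~\cite{AM}, and Mimram uses weak normalisation~\cite{Mimram}. A separate line of work concerns the structure of arbitrary confluent systems. Klop showed that the countable ones have cofinal reductions~\cite{Klop}, which Endrullis, Klop and Overbeek turned into decreasing diagrams with two labels~\cite{EKO}. Ivanov proved that decreasing diagrams are complete at cardinality~$\aleph_1$~\cite{Ivanov}, and Endrullis, Ivanov and van Raamsdonk have recently proved this at every cardinality~\cite{EIR}. Decreasingness does not imply acyclicity, since the squares above are decreasing. We do not use the theorems of~\cite{EKO,Ivanov,EIR}, but we follow the same plan: a well-behaved cofinal subsystem is built first, and the other steps are then led into it along shortest paths.

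Our first result, Theorem~\ref{T:Main}, shows that every confluent $1$-polygraph extends to an acyclic $\omega$-groupoid freely generated by cubes $A_k(f_1,\dots,f_k)$. The only adjustment is one further square for each finite cyclic sink, such as the loop of the $\lambda$-term $\Omega$, and this square is forced by the Euler characteristic. The extension is moreover \emph{tail-acyclic}: it stays acyclic when restricted to any set of $0$-cells closed under rewriting. The same theorem says exactly how far it can be truncated. For $1\leq n<\omega$ and for any strategy, the branchings with at most $n$ steps other than $\eta_x$ carry a tail-acyclic extension if and only if the cofinality of $X$ is at most~$\aleph_n$. Convergent systems have cofinality~$1$.

Two further results concern plain acyclicity in dimension two. By Theorem~\ref{T:DimTwo}, every confluent system has an acyclic extension by confluence squares of distinct local branchings, without higher generators. By Theorem~\ref{T:Threshold}, a confluent system without cycles has an acyclic extension by the squares $A_2(\eta_x,f)$ if and only if its cofinality is at most~$\aleph_1$. So the second theorem of~\cite{MMS} extends to all countable confluent systems and fails for the ordinal~$\omega_2$. For finite sets of reals under insertion, it is equivalent to the continuum hypothesis.

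The alephs enter through Mitchell's computation of the cohomological dimension of directed sets~\cite{Mitchell}, which builds on work of Goblot~\cite{Goblot} and Osofsky, see~\cite{Osofsky}. It supplies our lower bounds. Bergfalk has reformulated the case of ordinals in terms of tail-acyclic simplicial complexes~\cite{Bergfalk}, and we borrow his term. Our main task is to attain these bounds over a given graph, with cells indexed by its branchings and bounded by its rewriting paths.

Section~\ref{S:Prelim} derives a filling criterion from the theory of Brown and Higgins. Section~\ref{S:Squier} uses it to reduce the problem to chain complexes. It also shows that rewriting steps may be prolonged into rewriting paths, provided that this is done in a well-founded way. Section~\ref{S:Grids} solves the problem for certain grids of cubes, and finds a cofinal grid in a prolongation of the given system. The theorems are proved in Section~\ref{S:Main}. We work in ZFC.

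\section{Preliminaries on cubical $\omega$-groupoids}
\label{S:Prelim}

We fix notation and express acyclicity in terms of a $2$-complex and a chain complex. All $\omega$-groupoids are cubical and have connections.

\subsection{Polygraphs and their chains}

\subsubsection{Squares and polygraphs}
As in~\cite{MMS}, we write $\partial_i^\alpha$, $\circ_i$ and $R_i$ for face maps, compositions and inversions. We compose $1$-cells by juxtaposition, from left to right. The \emph{source} of a cell $A$ is the $0$-cell $s(A)=\partial_1^-\cdots\partial_1^-A$, and $t(f)$ is the target of a $1$-cell~$f$. A \emph{$k$-square} $S$ consists of $k$-cells $S_i^\alpha$, for $1\leq i\leq k+1$ and $\alpha=\pm$, with $\partial_i^\alpha S_j^\beta=\partial_{j-1}^\beta S_i^\alpha$ for $i<j$. A \emph{filler} of $S$ is a $(k+1)$-cell whose boundary is~$S$. An $\omega$-groupoid is \emph{acyclic} if all its $k$-squares with $k\geq1$ have fillers. The case $k=0$ is connectedness, which we mention separately.

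A \emph{polygraph} $Y$ means a cubical $(\omega,0)$-polygraph, with sets $Y_k$ of $k$-generators. The $k$-cells of the free $\omega$-groupoid $Y^\top$ are formal expressions modulo the axioms. They are built by compositions and inversions from $k$-generators and from degeneracies and connections of $(k-1)$-cells~\cite[App.~A.2]{MMS}.

\subsubsection{Linearisation}
Let $C_k(Y)$ be the free abelian group on $Y_k$. For a $k$-cell $A$, define $[A]\in C_k(Y)$ by $[g]=g$ on generators, by $[A]=0$ on degeneracies and connections, and by
\[
[A\circ_iB]=[A]+[B],\qquad [R_iA]=-[A].
\]
Both sides of each axiom receive the same value, so $[A]$ is well defined. For a square $S$ and a generator $g$ of positive dimension, put
\[
[S]=\sum_i(-1)^i\bigl([S_i^-]-[S_i^+]\bigr),\qquad dg=[\partial g].
\]
Induction on expressions gives $d[A]=[\partial A]$. The square equations then give $d[S]=0$, so $C(Y)$ is a chain complex.

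\subsubsection{Closed sets of generators}
Let $Z$ be a set of generators of $Y$. Put $\gen Z_0=Z_0$. Let $\gen Z_k$ be the closure, under compositions and inversions, of $Z_k$ and the degeneracies and connections of cells in $\gen Z_{k-1}$. We call $Z$ \emph{closed} if the faces of its elements lie in~$\gen Z$. Then $\gen Z$ is a sub-$\omega$-groupoid of $Y^\top$, its $1$-cells form the free groupoid on the graph $(Z_0,Z_1)$, and $Z$ spans a subcomplex $C(Z)$ of~$C(Y)$. We write $K(Z)$ for the $2$-complex obtained from this graph by attaching a disc along the boundary of each element of~$Z_2$. Simply connected spaces are understood to be connected.

\subsection{A filling criterion}

\subsubsection{Crossed complexes}
\label{SSS:BH}
We use the following results of Brown and Higgins on an $\omega$-groupoid $G$; see~\cite[\S\S3--7]{BH} or~\cite[Ch.~13]{BHS}. Let $\gamma_1(x)$ be the group of $1$-cells $x\to x$. For $k\geq2$, let $\gamma_k(x)$ be the set of $k$-cells whose faces, except possibly $\delta=\partial_1^-$, are totally degenerate at~$x$.
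\begin{enumerate}
\item These sets form a crossed complex. In particular, for $k\geq2$ they are groups under $\circ_2$, the maps $\delta$ are homomorphisms, and $\delta\delta$ is trivial. The $1$-cells $x\to y$ act by \emph{translations} $\gamma_k(x)\to\gamma_k(y)$, which commute with~$\delta$. These are conjugations for $k=1$, and compositions with degenerate cells for $k\geq2$. For $\zeta\in\gamma_2(x)$, the loop $\delta\zeta$ acts on $\gamma_2(x)$ as conjugation by $\zeta$, and acts trivially on the groups $\gamma_k(x)$ with $k\geq3$, which are abelian.

\item For $k\geq2$, a \emph{folding} $\Phi$ sends each $k$-cell with final vertex $x$ into $\gamma_k(x)$, by composing it with connections and their inverses. It fixes $\gamma_k(x)$, and it is trivial on degeneracies and connections. The cell $\Phi(A\circ_iB)$ is a product of translates of $\Phi A$ and $\Phi B$, and $\Phi R_iA$ is a translate of $(\Phi A)^{-1}$.

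\item For $k\geq1$, each $k$-square $S$ with final vertex $x$ determines an element $\beta(S)\in\gamma_k(x)$ such that $\Phi$ maps the fillers of $S$ bijectively onto $\{\xi\in\gamma_{k+1}(x)\mid\delta\xi=\beta(S)\}$. For $k=1$, it is the loop $(S_1^+)^{-1}(S_2^-)^{-1}S_1^-S_2^+$. For $k\geq2$, it lies in $\ker\delta$. By the homotopy addition lemma, it is a product of translates of the $\Phi S_i^+$, with exponents $(-1)^i$, and of the $\Phi S_i^-$, with the opposite exponents.
\end{enumerate}
When $G=\gen Z$, it follows that folding preserves linearisation, that translations do so for $k\geq2$, and that $[\delta\xi]=-d[\xi]$ and $[\beta(S)]=-[S]$.

The next lemma is a form of Whitehead's comparison between crossed complexes and chain complexes~\cite{Whitehead}. We prove the version that we need.

\begin{lemma}
\label{L:Filling}
Let $Z$ be a closed set of generators of a polygraph.
\begin{enumerate}
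\item Suppose that $K(Z)$ is simply connected. Let $S$ be a $k$-square of $\gen Z$, with $k\geq1$, and let $c\in C_{k+1}(Z)$ satisfy $dc=[S]$. Then $S$ has a filler $A$ in $\gen Z$ with $[A]=c$.
\item The $\omega$-groupoid $\gen Z$ is connected and acyclic if and only if $K(Z)$ is simply connected and $H_k(C(Z))=0$ for all $k\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \S\ref{SSS:BH} to $G=\gen Z$. For $k\geq2$, the group $\gamma_k(x)$ is generated by the translates of the $\Phi g$ with $g\in Z_k$. In particular, $\pi_1(K(Z),x)=\gamma_1(x)/\delta\gamma_2(x)$.

Suppose that $K(Z)$ is simply connected, so that every loop has the form~$\delta\zeta$. For $k\geq3$, each $\Phi g$ then has exactly one translate in $\gamma_k(x)$, and its linearisation is~$g$. Hence linearisation is an isomorphism $\gamma_k(x)\cong C_k(Z)$. For $k=2$, the translates of $\Phi g$ are conjugate, and we obtain $\gamma_2(x)^{\mathrm{ab}}\cong C_2(Z)$ in the same way. The kernel $N$ of $\delta:\gamma_2(x)\to\gamma_1(x)$ is central and $\gamma_1(x)$ is free, so $\gamma_2(x)\cong N\times\gamma_1(x)$. Since $\gamma_1(x)^{\mathrm{ab}}$ embeds in $C_1(Z)$, linearisation maps $N$ isomorphically onto the group of $2$-cycles.

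For i), it suffices to find $\xi\in\gamma_{k+1}(x)$ with $\delta\xi=\beta(S)$ and $[\xi]=c$. If $k=1$, choose $\xi$ with $\delta\xi=\beta(S)$, and multiply it by the element of $N$ that corresponds to the cycle $c-[\xi]$. If $k\geq2$, choose $\xi$ with $[\xi]=c$. Then $\delta\xi$ and $\beta(S)$ lie in $\ker\delta$ and have the same linearisation, so they are equal.

The ``if'' part of ii) follows from i), because $[S]$ is a cycle and $H_1(C(Z))=H_1(K(Z))=0$. Conversely, let $G$ be connected and acyclic. Let $\xi$ be a loop, or a cell of higher dimension whose faces are all totally degenerate. Filling the square with $S_1^-=\xi$ and all other faces totally degenerate shows that $\xi$ is in the image of~$\delta$. So $K(Z)$ is simply connected. By i), every $k$-cycle with $k\geq2$ is $[\xi]$ for such a cell~$\xi$, and is therefore a boundary.
\end{proof}

\section{Squier extensions and Squier complexes}
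\label{S:Squier}

This section defines the extensions that we seek and reduces their construction to that of chain complexes. It then gives two ways of transferring such complexes between rewriting systems.

\subsection{Squier extensions}

\subsubsection{Tails and cofinality}
Let $X$ be a $1$-polygraph, that is, a directed graph, whose edges are called \emph{steps}. Loops and parallel steps are allowed. A \emph{rewriting path} is a finite directed path, possibly empty, and a \emph{cycle} is a nonempty closed one. We write $E(x)$ for the set of steps with source $x$, and $\up x$ for the set of \emph{reducts} of $x$, the targets of rewriting paths from~$x$. A \emph{tail} is a nonempty set of $0$-cells that is closed under reducts and lies in one connected component.

We call $X$ \emph{directed} if it is nonempty and any two $0$-cells have a common reduct. Then the intersection of two tails is a tail. By the Church--Rosser property, $X$ is confluent if and only if its components are directed. A set of $0$-cells is \emph{cofinal} if it contains a reduct of every $0$-cell. For directed $X$, the \emph{cofinality} $\cf X$ is the least cardinality of a cofinal set. For confluent $X$, it is the supremum of the cofinalities of the components.

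A \emph{cyclic sink} is a finite, strongly connected tail $U$ such that $\bigcup_{x\in U}E(x)$ is finite and nonempty. A system without cycles has no cyclic sink, and a directed system has at most one.

\subsubsection{Strategies and branchings}
A \emph{strategy} selects a step $\eta_x$ in each nonempty set~$E(x)$. Nothing else is required of it. We fix a strategy, and a linear order on each $E(x)$ with least element~$\eta_x$. We also \emph{mark} one $0$-cell in each cyclic sink.

For $1\leq n\leq\omega$, let $\Lambda_k^n$ be the set of strictly increasing tuples $T=(f_1,\dots,f_k)$ in some $E(x)$ that have at most $n$ entries different from~$\eta_x$. We call $x$ the source of~$T$. There is one empty tuple for each $x$, so that $\Lambda_0^n=X_0$ and $\Lambda_1^n=X_1$. For each marked $0$-cell $r$, we add the trivial branching $(\eta_r,\eta_r)$ to~$\Lambda_2^n$. We write $T^i$ for $T$ with its $i$-th entry deleted.

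\subsubsection{Squier extensions}
An \emph{extension} of $X$ is a polygraph $Y$ whose underlying $1$-polygraph is~$X$. It is acyclic if $Y^\top$ is. For a tail $U$, let $Y_U$ be the set of generators with source in~$U$. We call $Y$ \emph{tail-acyclic} if, for every tail $U$, the set $Y_U$ is closed and $\gen{Y_U}$ is connected and acyclic. Components are tails, so tail-acyclic extensions are acyclic.

An extension $Y$ is a \emph{Squier extension of height $n$} if its $k$-generators $A_k(T)$ are indexed by $\Lambda_k^n$, with $A_0(x)=x$ and $A_1(f)=f$, and satisfy:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\partial_i^-A_k(T)=A_{k-1}(T^i)$ for $1\leq i\leq k$;
\item all edges of the cube $A_k(T)$ are rewriting paths;
\item each iterated face $B$ of $A_k(T)$ lies in $\gen{Y_{\up s(B)}}$.
\end{enumerate}
By (S2) and (S3), all sets $Y_U$ are then closed. The generator $A_2(f,g)$ is a confluence square of the local branching $(f,g)$, and there are no generators above dimension $n+1$. For convergent $X$, the polygraphs $\mathrm C_\omega(X)$ and $\mathrm C^{tr}_\omega(X)$ of~\cite{MMS} are Squier extensions of heights $\omega$ and $1$, respectively.

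\subsection{Squier complexes}

\subsubsection{Definition}
\label{SSS:Complex}
Let $X$ be directed and equipped with a strategy. In the rest of this section, any $0$-cells with $E(r)\neq\emptyset$ may be marked. For $T=(f_1,\dots,f_k)$ with $k\geq1$, put
\[
d_0T=\sum_{i=1}^k(-1)^iT^i,\qquad U_T=\up t(f_1)\cup\dots\cup\up t(f_k).
\]
Then $d_0d_0=0$. Let $C_k$ be the free abelian group on $\Lambda_k^n$, and let $C(U)$ be spanned by the tuples with source in~$U$. A \emph{Squier complex of height $n$} consists of
\begin{enumerate}
\item a \emph{confluence} for each $(f,g)\in\Lambda_2^n$, that is, rewriting paths $u,v$ such that $fu$ and $gv$ are parallel;
\item a differential $d$ on $C$ with $df=t(f)-s(f)$, with $d(f,g)=[fu]-[gv]$, and such that
\begin{equation}
\label{E:Support}
dT-d_0T\in C(U_T)\qquad\text{for every nonempty tuple }T.
\end{equation}
\end{enumerate}
Condition~\eqref{E:Support} is automatic in degrees $1$ and~$2$. For a tail $U$, the group $C(U)$ is a subcomplex. The $0$-cells, steps and confluences with source in $U$ form a $2$-complex~$K(U)$. We call the Squier complex \emph{exact} if
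\begin{enumerate}[label=\textup{(E\arabic*)}]
\item for every tail $U$, the complex $K(U)$ is simply connected and $H_k(C(U))=0$ for $k\geq1$;
\item $K(X_0)$ has a \emph{spine}, that is, a contractible subcomplex containing the whole graph~$X$.
\end{enumerate}
The existence of an exact Squier complex does not depend on how the steps other than $\eta_x$ are ordered. Indeed, one can identify each tuple with its reordering multiplied by the signature, and this respects~$d_0$.

\begin{proposition}
\label{P:Realisation}
Every exact Squier complex of height $n$ is the complex $C(Y)$ of a tail-acyclic Squier extension $Y$ of height $n$, whose $2$-generators are given by its confluences.
\end{proposition}

\begin{proof}
We first note that, for tails $U,V$ and $k\geq2$, each $k$-cycle $z$ of $C(U\cup V)$ is the sum of a cycle of $C(U)$ and a cycle of~$C(V)$. Indeed, write $z=a+b$ with $a\in C(U)$ and $b\in C(V)$. Then $da=-db$ is a cycle of $C(U\cap V)$, so it equals $dc$ with $c\in C(U\cap V)$. Thus $z=(a-c)+(b+c)$.

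Give $A_2(f,g)$ the faces $\partial_1^-=g$, $\partial_2^-=f$, $\partial_1^+=u$ and $\partial_2^+=v$. Let $k\geq2$. Suppose that $Y$ has been built up to dimension $k$, satisfies (S1)--(S3), and has the prescribed differential. By (E1) and Lemma~\ref{L:Filling}~i), every $j$-square of $\gen{Y_U}$ with $1\leq j<k$ has a filler in $\gen{Y_U}$, for every tail~$U$.

Let $T=(f_1,\dots,f_{k+1})\in\Lambda^n_{k+1}$. A $k$-square $S$ amounts to a compatible assignment of cells to the proper faces of $[0,1]^{k+1}$. Put $S_i^-=A_k(T^i)$. By (S1) these cells are compatible, and they determine the assignment on all faces that avoid the vertex $(1,\dots,1)$. To this vertex assign a common reduct of the other vertices, and to the edges that reach it assign rewriting paths. Now treat the remaining proper faces by increasing dimension. Consider one with source~$y$. All edges are rewriting paths, so the sources of its own faces are reducts of $y$, and its boundary lies in $\gen{Y_{\up y}}$. We fill it there. The result is a $k$-square $S$ whose faces are as required by (S1)--(S3).

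It remains to correct~$[S]$. The source of $S_i^+$ is~$t(f_i)$. By~\eqref{E:Support}, the cycle
\[
z=dT-[S]=dT-d_0T+\sum_i(-1)^i[S_i^+]
\]
lies in~$C(U_T)$. Hence $z=\sum_iz_i$, where $z_i$ is a cycle of $C(\up t(f_i))$. By Lemma~\ref{L:Filling}~i), we can replace $S_i^+$ by a cell of $\gen{Y_{\up t(f_i)}}$ with the same boundary and with linearisation $[S_i^+]-(-1)^iz_i$. Then $[S]=dT$, and we take $S$ as the boundary of~$A_{k+1}(T)$.

This defines $Y$ in all dimensions. It is tail-acyclic by Lemma~\ref{L:Filling}~ii).
\end{proof}

\subsection{Prolongations and cores}

\subsubsection{Prolongations}
\label{SSS:Prolongation}
A \emph{prolongation} of a $1$-polygraph $X$ assigns to each step $f$ a rewriting path $w_f$ with source~$t(f)$. We require that there be no infinite sequence of steps $f_0,f_1,\dots$ in which each $f_{i+1}$ occurs in~$w_{f_i}$. The $1$-polygraph $X^w$ has the same $0$-cells as $X$, and a step $f^w:s(f)\to t(w_f)$ for each step~$f$. It inherits the strategy, orders and marks of~$X$. Replacing $f$ by $fw_f$ is an infinite Nielsen transformation, and its well-foundedness takes the place of termination.

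For example, given a cofinal set $V$, let $w_f$ be a shortest rewriting path from $t(f)$ to~$V$. If $g$ occurs in $w_f$, then $w_g$ is shorter than~$w_f$. So this is a prolongation, which we call a \emph{prolongation to~$V$}.

\begin{lemma}
\label{L:Prolongation}
If $X^w$ is directed and has an exact Squier complex of height $n$, then the same holds for~$X$.
\end{lemma}

\begin{proof}
Define a functor $\varphi$ between the free groupoids on $X^w$ and $X$ by $\varphi(f^w)=fw_f$. It is the identity on $0$-cells and preserves rewriting paths. So $X$ is directed, and each tail $U$ of $X$ is a tail of~$X^w$. Well-founded recursion defines a functor $\psi$ in the other direction by $\psi(f)=f^w\psi(w_f)^{-1}$. Then $\psi\varphi(f^w)=f^w$, and $\varphi\psi(f)=f$ by well-founded induction. Both functors preserve the subgroupoids generated by the steps with source in~$U$.

If $(u,v)$ is the confluence of $(f^w,g^w)$, give $(f,g)$ the confluence $(w_f\varphi(u),w_g\varphi(v))$. In degrees at least $3$, keep the differential. Condition~\eqref{E:Support} persists, because reducts of $t(f^w)$ in $X^w$ are reducts of $t(f)$ in~$X$. For each tail $U$ of $X$, the functor $\varphi$ identifies the fundamental groupoids of the two complexes~$K(U)$. It also identifies the two chain complexes $C(U)$, acting as the identity outside degree~$1$. This gives (E1). The same identifications apply to any subfamily of the $2$-cells. This gives (E2), because a $2$-complex is contractible if and only if it is simply connected and has no nonzero $2$-cycle.
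\end{proof}

\subsubsection{Cores}
A \emph{core} of $X$ is a directed subgraph $M$ such that $M_0$ is cofinal in $X$ and contains all marked $0$-cells, and such that $\eta_x\in M_1$ whenever $x\in M_0$ and $E(x)\neq\emptyset$. It inherits the strategy, orders and marks of~$X$. A $1$-polygraph with a core is directed.

The next proof pairs each tuple $T$ with $(\eta_x,T)$, as the contractions in~\cite[\S5.2]{MMS} do.

\begin{lemma}
\label{L:Core}
If a core $M$ of $X$ has an exact Squier complex of height $m$, then $X$ has one of height $n$ whenever $m\leq n\leq\omega$.
\end{lemma}

\begin{proof}
A prolongation to $M_0$ leaves the steps of $M$ unchanged. By Lemma~\ref{L:Prolongation}, we may therefore assume that all steps of $X$ have their target in~$M_0$. Write $C^M$ and $K^M$ for the given complexes. Call their tuples \emph{old}, and the other tuples \emph{new}. For a nonempty tuple $T$, let $V_T\subseteq U_T$ be the tail of $M$ generated by the targets of its entries.

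We define $dT=d_0T+d'T$ on new tuples, by induction on their length $k$, so that $d'T\in C^M(V_T)$. Old tuples have this property already. For $k=1$, put $d'f=t(f)$. For $k=2$, choose a confluence inside~$M$. For $k\geq3$, the chain $dd_0T=d'd_0T$ is a cycle of $C^M(V_T)$ of degree $k-2\geq1$. By (E1) there is $d'T\in C^M(V_T)$ with $dd'T=-dd_0T$. Then $ddT=0$, and we obtain a Squier complex.

Let $U$ be a tail of~$X$. Then $V=U\cap M_0$ is a tail of~$M$. The quotient $C(U)/C^M(V)$ is free on the new tuples with source in $U$, and its differential is induced by~$d_0$. The source $x$ of a new tuple has $E(x)\neq\emptyset$, and inserting or deleting $\eta_x$ takes new tuples to new tuples. Put $hT=-(\eta_x,T)$ if $\eta_x$ does not occur in $T$, and $hT=0$ otherwise. Then $d_0h+hd_0$ is the identity of the quotient. Hence $C(U)$ has the homology of~$C^M(V)$.

Now adjoin to $K^M(V)$ each $0$-cell $x\in U\setminus V$ together with the step~$\eta_x$. Then adjoin each remaining new step $f$ with source $x\in U$, together with the $2$-cell $(\eta_x,f)$. The boundary of this cell runs once through $f$, and otherwise through $\eta_x$ and steps of~$M$. So the resulting complex deformation retracts onto~$K^M(V)$. It contains the $1$-skeleton of $K(U)$, which is therefore simply connected. This proves (E1). For $U=X_0$, the same construction applied to a spine of $K^M(M_0)$ proves (E2).
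\end{proof}

\section{Cubical grids in confluent systems}
\label{S:Grids}

We now introduce rewriting systems whose branchings span genuine cubes. We give them exact Squier complexes of height $\omega$, and of height $n$ when they have cardinality~$\aleph_n$. Proposition~\ref{P:Embedding} then shows that they occur as cores.

\subsection{Grids}

\subsubsection{Definition}
\label{SSS:Grid}
Let $I$ be a well-ordered set. Let $\Fcal$ be a family of finite subsets of $I$ that contains $\emptyset$ and is closed under binary unions and under taking initial segments. The \emph{grid} $Q=Q(\Fcal)$ has the $0$-cells $q=(m,F)\in\Nbb\times\Fcal$ and the steps
\[
q\to q+\tau=(m+1,F),\qquad q\to q+a=(m,F\cup\{a\})\quad\text{for }a\notin F\text{ with }F\cup\{a\}\in\Fcal.
\]
We call $\tau$ and $a$ the \emph{directions} of these steps, and put $\tau$ below all elements of~$I$. The strategy selects the direction $\tau$, and nothing is marked.

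Adding elements in increasing order shows that $(m',F')$ is a reduct of $(m,F)$ if and only if $m\leq m'$ and $F\subseteq F'$. Hence any two $0$-cells have a least common reduct $q\vee q'$, and $Q$ is directed.

Regard the $0$-cells as lattice points, with one coordinate for each direction. Let $|Q|$ be the CW complex formed by the unit cubes all of whose vertices are $0$-cells. Since $\Fcal$ is closed under unions, each finite set of steps with a common source spans such a cube, and every cube arises once in this way.

\begin{lemma}
\label{L:Joins}
Let $L$ be a CW complex in which each cell has been assigned a source in a grid~$Q$. Suppose that, for each tail $U$, the cells with source in $U$ form a subcomplex~$L_U$. If all $L_{\up q}$ are contractible, then all $L_U$ are contractible.
\end{lemma}

\begin{proof}
The union of two contractible subcomplexes with contractible intersection is contractible. Since $\up q\cap\bigcup_{i\leq j}\up q_i=\bigcup_{i\leq j}\up(q\vee q_i)$, induction on $j$ proves the claim for finite unions of tails~$\up q_i$. Any other $L_U$ is a directed union of such complexes.
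\end{proof}

\begin{lemma}
\label{L:Grid}
Every grid has an exact Squier complex of height~$\omega$.
\end{lemma}

\begin{proof}
Take the cellular chain complex of $|Q|$, with the unit squares as confluences. The source faces of the cube $T$ contribute $d_0T$ to its boundary, and its target faces lie in~$C(U_T)$. So~\eqref{E:Support} holds.

For (E1), it suffices by Lemma~\ref{L:Joins} to show that $|Q|_{\up q}$ is contractible, where $q=(m,F)$. It is the directed union of the complexes $[q,q']$ formed by the cubes between $q$ and a reduct $q'=(m',F')$. If $F'=F$, then $[q,q']$ is a segment. Otherwise, let $a=\max(F'\setminus F)$. For each vertex $(m'',F'')$ of $[q,q']$, the set
\[
F''\setminus\{a\}=F\cup\{b\in F''\mid b<a\}
\]
belongs to~$\Fcal$. So shrinking the coordinate $a$ to zero is a deformation retraction of $[q,q']$ onto $[q,(m',F'\setminus\{a\})]$. By induction, $[q,q']$ is contractible.

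For (E2), consider the spanning tree formed by the steps $(m,\emptyset)\to(m+1,\emptyset)$ and the steps that add a new greatest element. Any other step $f$ has a source $(m,F)$ with $F\neq\emptyset$, and a direction $a<b=\max F$, where $a=\tau$ is allowed. Associate with $f$ the square with directions $a,b$ and source $(m,F\setminus\{b\})$. Its two edges of direction $b$ are in the tree. Its other edges are $f$ and a step with source $(m,F\setminus\{b\})$. Adjoin the steps $f$ and their squares to the tree in order of increasing~$|F|$. Each stage deformation retracts onto the preceding one, so the union is a spine.
\end{proof}

\subsection{Truncating grids}

\subsubsection{Flows}
Let $Q_I$ be the grid of all finite subsets of a set $I$, and let $0\leq n<\omega$. An \emph{$n$-flow} $p$ assigns a rewriting path $p(q,D)$ with source $q$ to each $0$-cell $q=(m,F)$ and each $n$-element set $D\subseteq I\setminus F$. This path must begin with the direction $\tau$ and use no direction in~$D$. The prism $p(q,D)\times[0,1]^D$ is then an $(n+1)$-ball made of cubes of~$|Q_I|$. Let $L(p)$ be the $n$-skeleton of $|Q_I|$ with one $(n+1)$-cell $e(q,D)$ attached along the boundary of each prism. We say that $e(q,D)$ has source $q$ and directions $\{\tau\}\cup D$.

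The next proof is a geometric version of the induction on cardinality behind the upper bounds in~\cite{Goblot,Bergfalk}.

\begin{lemma}
\label{L:Flow}
If $|I|\leq\aleph_n$, then $Q_I$ has an $n$-flow $p$ such that $L(p)_U$ is contractible for every tail~$U$.
\end{lemma}

\begin{proof}
We argue by induction on~$n$. By Lemma~\ref{L:Joins}, only the tails $\up q$ need be considered.

For $n=0$, write $I$ as the union of finite sets $I_0\subseteq I_1\subseteq\cdots$. Let $p((m,F),\emptyset)$ end at $(m',I_{m'})$, where $m'$ is least with $m'>m$ and $F\subseteq I_{m'}$. In the graph $L(p)_{\up q}$, the vertices of the form $(m',I_{m'})$ span a ray. Every other vertex is a leaf attached to this ray. So this graph is a tree.

Let $n\geq1$. Well-order $I$ so that each set $I_{<b}=\{a\mid a<b\}$ has cardinality at most~$\aleph_{n-1}$. For each $b$, choose an $(n-1)$-flow $p_b$ on $Q_{I_{<b}}$ as in the statement. Define $p((m,F),D)$, with $b=\max D$, as the path from $(m,F)$ that has the same sequence of directions as
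\[
p_b\bigl((m,F\cap I_{<b}),\,D\setminus\{b\}\bigr).
\]

Fix $q=(m,F)$. For an initial segment $J$ of $I$, let $L^J$ consist of the cells of $L(p)_{\up q}$ that have their directions in $\{\tau\}\cup J$ and a source $(m',F')$ with $F'\subseteq F\cup J$. This is a subcomplex, because $p(q',D)$ only uses directions below~$\max D$. We show by transfinite induction that $L^J$ is contractible. The case $J=I$ is the claim.

The complex $L^\emptyset$ is a ray, and limit stages are increasing unions. Let $J=I_{<b}$ and $J'=J\cup\{b\}$. If $b\in F$, then $L^{J'}=L^J$. Otherwise, the cells of $L^{J'}$ without the direction $b$ form two disjoint copies of $L^J$, on which the coordinate $b$ equals $0$ and $1$, respectively. Indeed, for $D\subseteq J$ the directions of $p(q',D)$ do not depend on this coordinate. Put
\[
B=L(p_b)_{\up(m,F\cap J)}.
\]
Adding $F\setminus J$ to all vertices defines a map $B\to L^J$, which embeds the $(n-1)$-skeleton and sends each $n$-cell onto its prism. The cells of $L^{J'}$ with the direction $b$ are exactly the products of the cells of $B$ with an interval. This is clear for cubes, and holds for the cells $e(q',D)$ by the definition of~$p$. So $L^{J'}$ is the double mapping cylinder of
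\[
L^J\longleftarrow B\longrightarrow L^J.
\]
These three spaces are contractible, hence so is~$L^{J'}$.
\end{proof}

\begin{proposition}
\label{P:Truncated}
If $1\leq n<\omega$ and $|I|\leq\aleph_n$, then $Q_I$ has an exact Squier complex of height~$n$.
\end{proposition}

\begin{proof}
Take the cellular chain complex of $L(p)$, for $p$ as in Lemma~\ref{L:Flow}. For $k\leq n$, the tuples in $\Lambda_k^n$ index the $k$-cubes. Those in $\Lambda_{n+1}^n$ index the cells $e(q,D)$, which we orient like the first cube of their prism. The other cubes of the prism have their source in $\up(q+\tau)$, so~\eqref{E:Support} holds. For $n\geq2$, the confluences are the unit squares. For $n=1$, the boundary of $e(q,\{a\})$ is a confluence too: one side follows $p(q,\{a\})$ and then the direction $a$, and the other side takes the direction $a$ first. Lemma~\ref{L:Flow} gives (E1). For $n=1$ the complex $L(p)$ is itself a spine, and for $n\geq2$ it contains the spine of Lemma~\ref{L:Grid}.
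\end{proof}

\subsection{Cofinal grids}

\subsubsection{The grid of a cardinal}
\label{SSS:Kappa}
For an infinite cardinal $\kappa$, we define a family $\Fcal_\kappa$ of finite subsets of~$\kappa$.
\begin{enumerate}
\item If $\kappa=\aleph_0$, then $\Fcal_\kappa=\{\emptyset\}$, so that the grid is a ray.
\item If $\kappa$ is regular and uncountable, then $\Fcal_\kappa$ consists of all finite subsets.
\item If $\kappa$ is singular, choose an infinite cardinal $\theta<\kappa$ and an unbounded family $(\mu_i)_{i<\theta}$ in~$\kappa$. For $\theta\leq a<\kappa$, choose $\pi(a)<\theta$ with $a<\mu_{\pi(a)}$. Then $\Fcal_\kappa$ consists of the finite sets that contain $\pi(a)$ whenever they contain some $a\geq\theta$.
\end{enumerate}
These families satisfy the conditions of \S\ref{SSS:Grid}, since $\pi(a)<a$. The grid $Q(\Fcal_\kappa)$ has $\kappa$ many $0$-cells. Each of them is the target of finitely many steps, and these have distinct sources.

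Put $(m,F)\prec(m',F')$ if $F\neq F'$ and the greatest element of their symmetric difference lies in $F'$, or if $F=F'$ and $m<m'$. This is a well-order that increases along steps, and $q+\tau$ is the immediate successor of~$q$. If $F$ is contained in an infinite ordinal $\nu$, then $(m,F)$ has at most $|\nu|$ predecessors. In all three cases, each $0$-cell has fewer than $\kappa$ predecessors.

For uncountable $\kappa$ and each $q=(m,F)$, there is a regular uncountable cardinal $\lambda_q\leq\kappa$ such that
\begin{equation}
\label{E:Lambda}
\text{the target of each step with source $q$ has fewer than $\lambda_q$ predecessors.}
\end{equation}
For regular $\kappa$, take $\lambda_q=\kappa$. For singular $\kappa$, a step from $q$ can only add an element below $\theta$, or below $\mu_i$ for some $i\in F\cap\theta$. So one infinite ordinal $\nu<\kappa$ contains $F$ and all these elements, and we take $\lambda_q=|\nu|^+$. For $\kappa=\aleph_0$, we put $\lambda_q=1$.

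For $\kappa=\aleph_0$, the next result is a variant of Klop's cofinal reductions~\cite{Klop}. The use of highly branching $0$-cells, and the separate treatment of singular cardinals, have counterparts in the fan constructions of~\cite{EIR}.

\begin{proposition}
\label{P:Embedding}
Let $X$ be a directed $1$-polygraph with a strategy, all of whose tails are infinite. Let $\kappa=\max(\cf X,\aleph_0)$. Then some prolongation $X^w$ has a core isomorphic to $Q(\Fcal_\kappa)$, by an isomorphism that preserves the strategy.
\end{proposition}

\begin{proof}
Write $Q=Q(\Fcal_\kappa)$. There is no cyclic sink in $X$, so nothing is marked. We first establish the following fact.
\begin{itemize}
\item[$(*)$] If $q\in Q_0$, if $U$ is a tail of $X$, and if $W\subseteq X_0$ has cardinality less than $\kappa$, then some $x\in U\setminus W$ satisfies $|E(x)|\geq\lambda_q$.
\end{itemize}
For $\kappa=\aleph_0$, this holds because all tails are infinite. For uncountable $\kappa$, the set $W$ is not cofinal, so $\up y\cap W=\emptyset$ for some~$y$. As $X$ is directed, we can take $y$ in~$U$. Suppose that $|E(x)|<\lambda_q$ for all $x\in\up y$. Then $|\up y|<\lambda_q\leq\kappa$, because $\lambda_q$ is regular and uncountable. This is impossible, since $\up y$ is cofinal.

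Choose a cofinal family $(c_q)_{q\in Q_0}$ in~$X$. We proceed by recursion along~$\prec$. At stage $q$ we choose a $0$-cell $v(q)$ of $X$ with $|E(v(q))|\geq\lambda_q$. For each step $e:q'\to q$ of $Q$, we also choose a rewriting path $f_eu_e$ from $v(q')$ to $v(q)$, with first step~$f_e$. Let $W$ consist of the $v(q')$ with $q'\prec q$ and of all $0$-cells on the paths of earlier stages. Then $|W|<\kappa$. The choices at stage $q$ are as follows.
\begin{enumerate}
\item For each $e:q'\to q$, choose $f_e\in E(v(q'))$ that occurs in no path of an earlier stage. If $e$ has the direction $\tau$, take $f_e=\eta_{v(q')}$.
\item By $(*)$, choose a common reduct $v(q)\notin W$ of $c_q$ and of the finitely many $t(f_e)$, with $|E(v(q))|\geq\lambda_q$.
\item Let $u_e$ be a shortest rewriting path from $t(f_e)$ to~$v(q)$.
\end{enumerate}
We must justify i). If $e$ has a direction other than $\tau$, then $\kappa$ is uncountable. By~\eqref{E:Lambda}, fewer than $\lambda_{q'}$ steps have been used so far, so $f_e$ exists. If $e$ has the direction $\tau$, then $q'$ is the immediately preceding stage. The paths of stages before $q'$ avoid $v(q')$, by ii). Those of stage $q'$ start at other $0$-cells and, by iii), meet $v(q')$ only at their end. So no step with source $v(q')$ has been used.

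The map $v$ is injective, and the steps $f_e$ are pairwise distinct. Put $w_{f_e}=u_e$, and let $w_f$ be empty for all other steps. Suppose that $f_{e'}$ occurs in~$u_e$. By i), the stage of $e'$ is not later than that of~$e$. If the stages are equal, then $u_{e'}$ is shorter than $u_e$, by iii). So the pair formed by the stage of $e$ and the length of $u_e$ decreases lexicographically, and $w$ is a prolongation.

The $0$-cells $v(q)$ and the steps $f_e^w$ form a copy $M$ of $Q$ in~$X^w$. Its steps of direction $\tau$ are those selected by the strategy. Finally, each $0$-cell has a rewriting path to $M_0$ in $X$, since $v(q)$ is a reduct of~$c_q$. The steps of a shortest such path have their sources outside $M_0$, so they are not prolonged. Hence $M_0$ is cofinal in $X^w$, and $M$ is a core.
\end{proof}

\section{Cubical groupoids from confluence}
\label{S:Main}

We combine these constructions with Mitchell's theorem to find the heights in which tail-acyclic Squier extensions exist. We then turn to plain acyclicity in dimension two.

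\subsection{An acyclic $\omega$-groupoid from confluence}

\subsubsection{Mitchell's theorem}
Let $P$ be a directed poset without a greatest element, and let $\aleph_\alpha$ be its cofinality. In the category of functors from $P^{\mathrm{op}}$ to abelian groups, the constant functor $\Zbb$ has projective dimension $\alpha+1$ if $\alpha$ is finite, and infinite projective dimension otherwise~\cite{Mitchell}.

\begin{lemma}
\label{L:Lower}
Let $X$ be directed, and let $Y$ be an extension of $X$ without generators above dimension $n+1$, where $n<\omega$. Suppose that, for each $0$-cell $x$, the set $Y_{\up x}$ is closed and $H_k(C(Y_{\up x}))=0$ for all $k\geq1$. Then $\cf X\leq\aleph_n$.
\end{lemma}

\begin{proof}
Let $P$ be the directed poset associated with the preorder in which $x\leq y$ means $y\in\up x$. Its cofinality is~$\cf X$. The functor
\[
x\longmapsto C_k(Y_{\up x})=\bigoplus_{g\in Y_k}\Zbb\,P(x,s(g))
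\]
is a sum of linearised representable functors, hence projective. The graph on $\up x$ is connected, so the augmentation identifies $H_0(C(Y_{\up x}))$ with~$\Zbb$. We thus have a projective resolution of the constant functor of length at most $n+1$, and Mitchell's theorem applies.
\end{proof}

\begin{theorem}
\label{T:Main}
Let $X$ be a $1$-polygraph with an arbitrary strategy.
\begin{enumerate}
\item $X$ has a tail-acyclic Squier extension of height $\omega$ if and only if it is confluent.
\item For $1\leq n<\omega$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is confluent and $\cf X\leq\aleph_n$;
\item $X$ has a tail-acyclic Squier extension of height $n$;
\item $X$ has a tail-acyclic extension without generators above dimension $n+1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $X$ has a tail-acyclic extension, and let $x,y$ lie in the same component. The graph on the tail $\up x\cup\up y$ is connected. No step leaves $\up x$ or $\up y$, so these sets meet. Hence $X$ is confluent. Lemmas~\ref{L:Filling} and~\ref{L:Lower}, applied to each component, now show that (c) implies (a). Clearly (b) implies (c).

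It remains to construct the extensions. Let $1\leq n\leq\omega$, and let $X$ be confluent, with $\cf X\leq\aleph_n$ if $n$ is finite. We treat the components separately, so assume that $X$ is directed. By Proposition~\ref{P:Realisation}, we need an exact Squier complex of height $n$ on~$X$. By Lemmas~\ref{L:Prolongation} and~\ref{L:Core}, it suffices to find one of height at most $n$ on a core of a prolongation of~$X$.

Suppose first that all tails are infinite. Proposition~\ref{P:Embedding} provides the core~$Q(\Fcal_\kappa)$. If $n=\omega$, apply Lemma~\ref{L:Grid}. Otherwise $\kappa=\aleph_m$ with $m\leq n$. For $m\geq1$, the cardinal $\kappa$ is regular, and Proposition~\ref{P:Truncated} gives an exact complex of height~$m$. For $m=0$, the core is a ray, which is by itself an exact complex of height~$1$.

Suppose now that some tail is finite. A tail $U$ of least cardinality is strongly connected and is contained in every tail. So each $r\in U$ is a reduct of all $0$-cells, and a prolongation to $\{r\}$ turns the steps of $E(r)$ into loops. There are three cases.
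\begin{itemize}
\item If no step has its source in $U$, then $U=\{r\}$, and $r$ alone is a core.
\item If $U$ is a cyclic sink, let $r$ be its marked $0$-cell. The loop $a=\eta_r^w$ is a core. Give $(a,a)$ the confluence with sides $aa$ and~$a$.
\item Otherwise $E(r)$ is infinite for some $r\in U$. Take as a core a sequence of distinct loops $a_0=\eta_r^w,a_1,a_2,\dots$. Give $(a_0,a_1)$ the confluence with sides $a_0a_1$ and $a_1$. For $i\geq2$, give $(a_0,a_i)$ the confluence with sides $a_0a_i$ and $a_ia_{i-1}$. The first relation kills $a_0$, and the others then kill the~$a_{i-1}$. The boundaries $a_0$ and $a_0-a_{i-1}$ are linearly independent.
\end{itemize}
In each case the core has only one tail and its $2$-complex is contractible. So it has an exact Squier complex of height~$1$.
\end{proof}

\subsubsection{Remark}
The square of a marked $0$-cell cannot be omitted. For a cyclic sink $U$, the complex $C(U)$ has finite rank. Without $(\eta_r,\eta_r)$, inserting and deleting $\eta_x$ pairs off its basis. Its Euler characteristic would be $0$, whereas acyclicity requires~$1$.

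\subsection{Acyclic $\omega$-groupoids generated by squares}

\begin{theorem}
\label{T:DimTwo}
Every confluent $1$-polygraph has an acyclic extension without generators above dimension $2$, whose $2$-generators are confluence squares of pairwise distinct local branchings.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{T:Main} gives an exact Squier complex of height $\omega$ on each component. Keep only the $2$-generators that belong to a spine, and apply Lemma~\ref{L:Filling}~ii) to each component of the resulting polygraph.
\end{proof}

The branchings in this theorem need not involve the strategy. We now show that this is unavoidable beyond~$\aleph_1$, even when tail-acyclicity is not required.

\begin{theorem}
\label{T:Threshold}
Let $X$ be a confluent $1$-polygraph without cycles, with an arbitrary strategy. The following are equivalent:
\begin{enumerate}
\item one confluence square $A_2(\eta_x,f)$ can be chosen for each $0$-cell $x$ and each step $f\neq\eta_x$ in $E(x)$, so that $X$ and these squares freely generate an acyclic $\omega$-groupoid;
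\item $\cf X\leq\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition i) asks for an acyclic Squier extension of height $1$, so it follows from ii) by Theorem~\ref{T:Main}. Conversely, let $Y$ be such an extension. We may assume that $X$ is directed. By Lemma~\ref{L:Filling}, $H_1(C(Y))=H_2(C(Y))=0$. Let $U$ be a tail. There are no $3$-generators, so $H_2(C(Y_U))=0$.

Let $z$ be a $1$-cycle of $C(Y_U)$, and write $z=dc$ with $c\in C_2(Y)$. Suppose that some generator occurring in $c$ has its source outside~$U$. As $X$ has no cycles, we can choose such a generator $A_2(\eta_x,f)$ so that $x$ is not a reduct of any other source occurring in~$c$. Here we use that the reducts of elements of $U$ lie in~$U$. The step $f$ can only occur in the boundary of a square whose source has $x$ as a reduct. In a square with source $x$, it can only occur as the first step of a side, again because there are no cycles. So $A_2(\eta_x,f)$ is the only generator in $c$ whose boundary contains $f$, and it contains $f$ once. Hence $f$ occurs in $z$, contrary to $x\notin U$.

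Therefore $c\in C_2(Y_U)$, and $H_1(C(Y_U))=0$. Lemma~\ref{L:Lower} gives $\cf X\leq\aleph_1$.
\end{proof}

\subsubsection{Examples}
The $\lambda$-calculus with $\beta$-reduction is countable and confluent. By Theorem~\ref{T:Main}, it has a tail-acyclic Squier extension of height $1$ for every one-step strategy, whether normalising or not.

For $1\leq n<\omega$, consider the ordinal $\omega_n$ with one step $\alpha\to\beta$ whenever $\alpha<\beta$. This system has the diamond property and cofinality~$\aleph_n$. The least dimension of a tail-acyclic extension is $n+1$. For $n\geq2$, no strategy and no choice of squares $A_2(\eta_x,f)$ yields an acyclic $\omega$-groupoid.

The finite sets of reals, with the steps that insert one element, form a confluent system without cycles, of cofinality~$2^{\aleph_0}$. It satisfies condition i) of Theorem~\ref{T:Threshold} if and only if the continuum hypothesis holds.

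\subsubsection{Remark}
The implication from i) to ii) in Theorem~\ref{T:Threshold} can fail when there are cycles. Take $Q_I$ for an arbitrarily large set~$I$. With its unit squares that have the direction $\tau$, it forms the product of a ray and a graph. Its fundamental group is free on loops $u_jv_j^{-1}$, where $u_j,v_j$ are parallel rewriting paths from $(0,\emptyset)$. Add a $0$-cell $o$, a step $g:o\to(0,\emptyset)$, and loops $a=\eta_o$ and $a_{j,i}$ at $o$, for $i\in\Nbb$. Choose the confluences
\[
ag=g,\qquad a\,a_{j,i+1}=a_{j,i+1}\,a_{j,i},\qquad a\,g\,u_j=a_{j,0}\,g\,v_j.
\]
They kill $a$, then the $a_{j,i}$, then the $u_jv_j^{-1}$, and their abelianisations are linearly independent. So this Squier extension of height $1$ is acyclic, although the cofinality is~$|I|$.

\subsection{Concluding remarks}

For convergent systems, it is concluded in~\cite{MMS} that abstract rewriting needs no coherence generators above dimension two. For confluent systems, the answer depends on where fillers may lie. If they may use the whole system, squares always suffice. If they must stay among the reducts of their boundary, then $3$-dimensional generators are needed from cofinality $\aleph_2$ on, and one more dimension is needed at each further~$\aleph_n$.

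Our extensions are obtained by choice, and the target faces of their higher generators may involve inverses. We do not claim that their squares are decreasing, or that they are compatible with contexts when $X$ comes from string or term rewriting. We leave open whether the squares of Theorem~\ref{T:Main}~i) can always be chosen decreasing, which would combine that result with the theorem of~\cite{EIR}.

\end{document}
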